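\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\Oe}{\Omega_\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Interior spikes by convex minimization]{A short proof of the optimal bound on the number of interior spikes for the Lin--Ni--Takagi problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Omega\subset\R^n$ be a smooth bounded domain and let $p>1$ be subcritical. Ao, Wei and Zeng proved that, for small $\ve$, the problem
\[
\ve^2\Delta u-u+u^p=0,\quad u>0\quad\text{in }\Omega,\qquad
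\frac{\partial u}{\partial\nu}=0\quad\text{on }\partial\Omega
\]
has a solution with $k$ interior spikes whenever $1\le k\le\delta\ve^{-n}$. We give a short proof of this theorem. The reduced energy is defined as the minimum of a convex functional, and it is estimated by cutting off one spike and by taking the maximum of two functions. No weighted linear theory, boundary correction or expansion of the interaction energy is needed.
\end{abstract}

\maketitle

\section{Introduction and statement of the main result}

The subject of this paper is the Neumann problem
\begin{equation}\label{P}
\begin{cases}
\ve^2\Delta u-u+u^p=0&\text{in }\Omega,\\
u>0&\text{in }\Omega,\\
\partial u/\partial\nu=0&\text{on }\partial\Omega.
\end{cases}
\end{equation}
Here $\Omega\subset\R^n$, $n\ge2$, is a smooth bounded domain with outer normal $\nu$, and $p>1$, with $p<\frac{n+2}{n-2}$ if $n\ge3$.

Lin, Ni and Takagi \cite{LNT} were led to \eqref{P} by a model of chemotaxis. For small $\ve$ its least energy solutions have a single spike, which lies on the boundary \cite{NT1,NT2}. Solutions with any fixed number $k$ of interior spikes were found by Gui and Wei \cite{GW}. Lin, Ni and Wei \cite{LNW} allowed $k$ to grow like $(\ve|\log\ve|)^{-n}$, and Ao, Wei and Zeng \cite{AWZ} removed the logarithm. Since a spike occupies a ball of radius comparable to $\ve$, their order $\ve^{-n}$ cannot be improved.

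At this density the energy error summed over all spikes can be much larger than the interaction of one pair. One must therefore measure the effect of a single spike with an error independent of $k$. The proof in \cite{AWZ}, the only earlier one that we know, expands the boundary correction of a spike, inverts the linearized operator in weighted norms, and solves a projected problem by contraction. It then compares the solutions with $k$ and $k+1$ spikes through a second Lyapunov--Schmidt reduction, precisely enough to detect the leading term of the interaction.

We avoid these steps by making the reduced energy a \emph{minimum}. We prescribe the height of each spike as well as its position, and truncate the nonlinearity slightly above the expected profile. The energy is then uniformly convex in all remaining directions, for every $k$, and its minimum can be estimated with test functions. Let $I$ be the energy of one spike in $\R^n$. A cut-off shows that a spike with a large empty ball around it contributes at least $I-o(1)$. The identity
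\[
J(\max\{u,v\})=J(u)+J(v)-J(\min\{u,v\})
\]
for the energy $J$ shows that a spike at the edge of the allowed range of parameters contributes at most $I-\gamma$, with $\gamma>0$. The size of $\gamma$ does not matter, because the radius of the empty ball is chosen afterwards.

Several ingredients come from earlier work. Maximizing over configurations with separation of order $\ve$, and using an empty ball to exclude a maximum on the boundary, is the strategy of \cite{AWZ}, which builds on \cite{GW,LNW}. Minimizing under local constraints and then maximizing over the centers is the scheme used by Cerami, Passaseo and Solimini \cite{CPS} for scalar field equations in $\R^n$; see also \cite{CM,ZZ}, and \cite{AW} for a treatment by reduction. From that line of work we also take the use of convexity where the function is small, and of pointwise maxima as test functions. The constraints in \cite{CPS} are nonlinear ones of Nehari and barycenter type. Ours are affine, the minimizer is unique, and the multipliers are removed by differentiation. Heights as parameters appear in \cite{BC}, reduction by convexity in \cite{Am}, and truncation depending on the point in \cite{DF}. Our contribution is to combine these devices so that no sharp estimate is required.

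The result is the following form of \cite[Theorem 1.1]{AWZ}.

\begin{theorem}\label{main}
There are $\delta_0=\delta_0(n,p)>0$ and $\ve_0=\ve_0(\Omega,n,p)>0$ with the following property. If $0<\ve<\ve_0$ and $k$ is an integer with
\begin{equation}\label{k}
1\le k\le\frac{\delta_0|\Omega|}{\ve^n},
\end{equation}
then \eqref{P} has a solution $u_\ve$ with exactly $k$ local maximum points in $\overline\Omega$. All of them lie in $\Omega$.
\end{theorem}

\begin{remark}
The maxima are spikes in the usual sense. If $w$ is the ground state in $\R^n$, the proof gives points $P_1,\dots,P_k\in\Omega$, separated from each other and from $\partial\Omega$ by a large multiple of $\ve$, such that
\[
\Big|u_\ve(x)-\max_i w\Big(\frac{x-P_i}{\ve}\Big)\Big|\le\sigma\quad\text{in }\Omega .
\]
Here $\sigma$ is the constant of Lemma \ref{oneball}. It may be taken as small as we wish, at the cost of decreasing $\delta_0$ and $\ve_0$.
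\end{remark}

\begin{remark}
The only outside results used are the classical properties (W1) and (W2) of $w$ stated below, and the maximum principles and regularity theory for linear equations in \cite{GT}.
\end{remark}

Section 2 fixes the notation and proves an inequality on a single ball. The convex problem is solved in Section 3, and Section 4 contains the two estimates for the contribution of one spike. The reduced energy is maximized in Section 5, and Theorem \ref{main} is proved in Section 6.

The letter $C$ stands for positive constants that depend only on $n$ and $p$.

\section{Notation and Preliminaries}

On the domain $\Oe=\ve^{-1}\Omega$, problem \eqref{P} takes the form
\begin{equation}\label{PP}
\Delta u-u+u^p=0,\quad u>0\quad\text{in }\Oe,\qquad
\partial u/\partial\nu=0\quad\text{on }\partial\Oe .
\end{equation}
For $U\subset\R^n$ put
\[
\la u,v\ra_U=\int_U(\nabla u\cdot\nabla v+uv),\qquad
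J_U(u)=\frac12\|u\|_U^2-\frac1{p+1}\int_Uu_+^{p+1},
\]
where $\|u\|_U^2=\la u,u\ra_U$. We omit the subscript when $U=\Oe$. Orthogonality, and gradients of functionals, always refer to this scalar product. We write $B_s=B_s(0)$.

We use two facts about the ground state; see \cite{BL,GNN,K} and \cite[Lemma 4.2]{NT2}.

\begin{itemize}
\item[(W1)] The equation $\Delta w-w+w^p=0$ in $\R^n$ has a smooth positive radial solution $w$ that minimizes $\|u\|_{\R^n}^2/\|u\|_{L^{p+1}}^2$ on $H^1(\R^n)\setminus\{0\}$. It satisfies $w'(s)<0$ for $s>0$, and $w$, $\nabla w$, $D^2w$ decay exponentially.
\item[(W2)] The kernel of $\Delta-1+pw^{p-1}$ in $H^1(\R^n)$ is spanned by $\partial_1w,\dots,\partial_nw$.
\end{itemize}

Since $\|w\|_{\R^n}^2=\int w^{p+1}$, we have $w(0)>1$, so $D^2w(0)=\frac1n(w(0)-w(0)^p)\,\mathrm{Id}$ is negative definite. With $I=J_{\R^n}(w)$, the same identity gives
\begin{equation}\label{height}
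J_{\R^n}(aw)=\Big(\frac{a^2}2-\frac{a^{p+1}}{p+1}\Big)\|w\|_{\R^n}^2<I
\qquad\text{for }a>0,\ a\ne1 .
\end{equation}

Put $e_0=w$ and $e_j=\partial_jw$ for $1\le j\le n$. Then
\begin{equation}\label{nd}
p\int_{\R^n}w^{p-1}\phi^2<\|\phi\|_{\R^n}^2
\qquad\text{if }0\ne\phi\in H^1(\R^n),\quad\phi\perp e_0,\dots,e_n .
\end{equation}
Indeed, the form $\mathcal Q(\phi,\psi)=\la\phi,\psi\ra_{\R^n}-p\int w^{p-1}\phi\psi$ is nonnegative on $w^\perp$, by the second variation of the quotient in (W1). If $\phi\perp w$ and $\mathcal Q(\phi,\phi)=0$, then $\mathcal Q(\phi,\cdot)$ vanishes on $w^\perp$. Also $\mathcal Q(\phi,w)=(1-p)\la\phi,w\ra_{\R^n}=0$. So $\phi$ lies in the kernel described in (W2), and \eqref{nd} follows.

We now localize \eqref{nd}. Fix a radial $\chi\in C_c^\infty(B_1)$ with $\chi=1$ on $B_{1/2}$. For $r\ge1$ define
\[
\sigma=2w(r),\qquad b=\max\{w+\tfrac\sigma2,\ \sigma\},\qquad
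Z_j=\frac{\chi(\cdot/r)e_j}{\|\chi(\cdot/r)e_j\|_{\R^n}}\quad(0\le j\le n).
\]
Thus $b=w+\sigma/2$ in $B_r$ and $b=\sigma$ outside $B_r$. By parity, the $Z_j$ are orthonormal and
\begin{equation}\label{beta}
\la e_l,Z_j\ra_{\R^n}=\beta_j\delta_{lj}\qquad(0\le j,l\le n)
\end{equation}
for some numbers $\beta_j$.

\begin{lemma}\label{oneball}
There is $\kappa\in(0,\frac12]$ such that, for all large $r$, we have $p\sigma^{p-1}\le\frac12$, all $\beta_j$ are positive, and
\begin{equation}\label{coer}
p\int_{B_r}b^{p-1}\phi^2\le(1-\kappa)\|\phi\|_{B_r}^2
\qquad\text{if }\phi\in H^1(B_r),\quad\phi\perp Z_0,\dots,Z_n .
\end{equation}
\end{lemma}

\begin{proof}
As $r\to\infty$ we have $\sigma\to0$, $b\to w$ uniformly, and $\chi(\cdot/r)e_j\to e_j$ in $H^1(\R^n)$. This gives the first two claims. If the last one fails for every $\kappa$, there are $r_m\to\infty$ and $\phi_m$, orthogonal to the corresponding $Z_j$, with
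\[
\|\phi_m\|_{B_{r_m}}=1,\qquad p\int_{B_{r_m}}b_m^{p-1}\phi_m^2>1-\frac1m .
\]
A subsequence converges weakly in $H^1_{\rm loc}$ and strongly in $L^2_{\rm loc}$ to some $\phi$ with $\|\phi\|_{\R^n}\le1$ and $\phi\perp e_0,\dots,e_n$. Since $b_m\to w$ uniformly and $w$ vanishes at infinity, $p\int w^{p-1}\phi^2\ge1$. This contradicts \eqref{nd}.
\end{proof}

From now on $r$ is fixed as in the lemma, depending only on $n$ and $p$.

A \emph{configuration} is a list $\theta=((a_1,q_1),\dots,(a_k,q_k))$ of heights $a_i\in\R$ and centers $q_i\in\R^n$. We associate with it
\[
w_i=a_iw(\cdot-q_i),\qquad Z_{ij}=Z_j(\cdot-q_i),\qquad
K_i=B_r(q_i),\qquad K_\theta=\bigcup_iK_i,
\]
and we call the balls $K_i$ the \emph{cores}. Put
\[
d_i(\theta)=\min\Big\{\frac1{|a_i-1|},\ \dist(q_i,\R^n\setminus\Oe),\ \min_{l\ne i}|q_i-q_l|\Big\},
\]
with $1/0=\min\emptyset=\infty$. So $d_i$ is large when the $i$-th spike is isolated and has nearly the correct height.

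Let $\rho\ge40r$ be a large constant. It will be increased finitely many times, by conditions that involve only $n$ and $p$. We call $\theta$ \emph{admissible} if $d_i(\theta)>\rho/2$ for all $i$. The admissible configurations form an open set, which contains the compact set
\[
\Lambda_k=\{\theta:\ d_i(\theta)\ge\rho\ \text{ for }i=1,\dots,k\}.
\]
For admissible $\theta$ the cores are disjoint and lie in $\Oe$, so the $Z_{ij}$ are orthonormal. Deleting a pair $(a_i,q_i)$ preserves admissibility. The empty configuration, $k=0$, is allowed.

\section{The Convex Projected Problem}

Let $\theta$ be admissible. Set $b_\theta=b(\cdot-q_i)$ in $K_i$ and $b_\theta=\sigma$ outside $K_\theta$, and define
\[
f_\theta(x,t)=\big(\min\{t_+,b_\theta(x)\}\big)^p,\qquad
E_\theta(u)=\frac12\|u\|^2-\int_{\Oe}\int_0^{u(x)}f_\theta(x,t)\,dt\,dx .
\]
The gradient of $E_\theta$ on $H^1(\Oe)$ is $E_\theta'(u)=u-Gf_\theta(\cdot,u)$, where $G$ is the inverse of $1-\Delta$ with the Neumann condition. Since
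\begin{equation}\label{lip}
0\le\partial_tf_\theta(x,t)\le p\,b_\theta(x)^{p-1}\quad\text{for a.e. }t,
\end{equation}
the map $E_\theta'$ is Lipschitz with constant $C$. Moreover,
\begin{equation}\label{same}
E_\theta(u)=J(u)\quad\text{and}\quad E_\theta'(u)=J'(u)\qquad\text{if }u\le b_\theta .
\end{equation}
We minimize $E_\theta$ on the affine space
\[
A_\theta=\{u\in H^1(\Oe):\ \la u-w_i,Z_{ij}\ra=0\ \text{ for }1\le i\le k,\ 0\le j\le n\}.
\]
Note that the constraints with index $i$ involve only the restriction of $u$ to $K_i$.

\begin{proposition}\label{convex}
If $u,\phi\in H^1(\Oe)$ and $\phi$ is orthogonal to all $Z_{ij}$, then
\begin{equation}\label{conv}
E_\theta(u+\phi)\ge E_\theta(u)+\la E_\theta'(u),\phi\ra+\frac\kappa2\|\phi\|^2 .
\end{equation}
Hence $E_\theta$ has a unique minimizer $u_\theta$ on $A_\theta$, and for some numbers $c_{ij}$,
\begin{equation}\label{EL}
E_\theta'(u_\theta)=\sum_{i,j}c_{ij}Z_{ij}.
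\end{equation}
\end{proposition}

\begin{proof}
By \eqref{lip} and Taylor's formula,
\[
E_\theta(u+\phi)-E_\theta(u)-\la E_\theta'(u),\phi\ra
\ge\frac12\|\phi\|^2-\frac p2\int_{\Oe}b_\theta^{p-1}\phi^2 .
\]
Use \eqref{coer} on each core and $p\sigma^{p-1}\le1-\kappa$ on the rest of $\Oe$, and add. This gives \eqref{conv}. So $E_\theta$ is continuous, coercive and strictly convex on the nonempty closed affine space $A_\theta$, and the remaining claims follow.
\end{proof}

The \emph{reduced energy} is
\[
M(\theta)=E_\theta(u_\theta)=\min_{A_\theta}E_\theta .
\]
For the empty configuration, $u_\theta=0$ and $M(\theta)=0$. Because $f_\theta$ is bounded, pointwise bounds independent of $k$ are easy to obtain.

\begin{lemma}\label{decay}
The function $u=u_\theta$ belongs to $C^1(\overline{\Oe})$. It satisfies $|\nabla u|\le C$ in $K_\theta$ and $u\ge0$ outside $K_\theta$. If $s\ge2$ and $B_s(x)\subset\Oe\setminus K_\theta$, then
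\begin{equation}\label{exp}
u(x)+|\nabla u(x)|\le Ce^{-\mu s},\qquad\mu=\frac1{2\sqrt n}.
\end{equation}
\end{lemma}

\begin{proof}
Write $f=f_\theta(\cdot,u)$. Equation \eqref{EL} says that $u=Gf+\sum c_{ij}Z_{ij}$, and $0\le Gf\le b(0)^p$ by the maximum principle. Taking the scalar product with $Z_{ij}$, we get
\[
c_{ij}=\la w_i,Z_{ij}\ra-\int_{\Oe}fZ_{ij},
\]
so $|c_{ij}|\le C$. As the cores are disjoint, $|u|+|\Delta u|\le C$ in $\Oe$. This gives the regularity and the gradient bound in $K_\theta$.

Outside $K_\theta$ we have $u=Gf\ge0$ and $0\le f\le\sigma^{p-1}u\le u/2$, so $u/2\le\Delta u\le u$. The function
\[
h(y)=\frac{\sup|u|}{\cosh(\mu s)}\sum_{l=1}^n\cosh\frac{y_l-x_l}2
\]
satisfies $\Delta h=h/4$, and $h\ge u$ on $\partial B_s(x)$. By comparison, $u\le h\le Ce^{-\mu s}$ in $B_1(x)$. The interior gradient estimate now gives \eqref{exp}.
\end{proof}

\section{Two Energy Estimates}

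In this section we fix an index $i$ and write $\theta'$ for the configuration obtained from $\theta$ by deleting $(a_i,q_i)$. The first estimate bounds $M(\theta)-M(\theta')$ from below. Its proof also gives the shape of $u_\theta$.

\begin{lemma}\label{cut}
There is a nonincreasing function $\omega$, depending only on $n$ and $p$, with $\omega(d)\to0$ as $d\to\infty$, such that every admissible $\theta$ satisfies
\begin{gather}
M(\theta)\ge M(\theta')+I-\omega(d_i(\theta)),\label{lower}\\
\sup_{K_i}|u_\theta-w(\cdot-q_i)|\le\omega(d_i(\theta)).\label{close}
\end{gather}
\end{lemma}

\begin{proof}
Translate so that $q_i=0$, and write $u=u_\theta$ and $d=d_i(\theta)>20r$. In this proof $o(1)$ denotes a quantity whose modulus is at most a bounded function of $d$ that depends only on $n,p$ and tends to $0$ as $d\to\infty$.

Let $E_*$ be the functional on $H^1(\R^n)$ defined like $E_\theta$, with $\R^n$ and $b$ in place of $\Oe$ and $b_\theta$. As before, its gradient is Lipschitz and it satisfies \eqref{conv} for $\phi\perp Z_0,\dots,Z_n$. Since $w\le b$, we have $E_*(w)=I$ and $E_*'(w)=0$.

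Take a cut-off $0\le\eta\le1$ with $\eta=1$ in $B_{d/2}$, $\eta=0$ outside $B_{d/2+1}$ and $|\nabla\eta|\le2$. Then $z=(1-\eta)u\in A_{\theta'}$. For both $g=\eta u$ and $g=\eta w_i$ we have $z+g\in A_\theta$ and
\begin{equation}\label{split}
E_\theta(z+g)=E_{\theta'}(z)+E_*(g)+o(1).
\end{equation}
Indeed, the integrands on the two sides agree outside the shell $S=B_{d/2+1}\setminus B_{d/2}$, which has volume at most $Cd^{n-1}$. On $S$ the functions $u$, $w_i$ and their gradients are exponentially small in $d$, by \eqref{exp} with $s=d/4$ and by (W1).

Since $|a_i-1|\le1/d$, we have $\|\eta w_i-w\|_{\R^n}=o(1)$. Hence $E_*(\eta w_i)=I+o(1)$ and $\|E_*'(\eta w_i)\|_{\R^n}=o(1)$. The function $\phi=\eta(u-w_i)$ is orthogonal to $Z_0,\dots,Z_n$, so \eqref{conv} and Young's inequality give
\[
E_*(\eta u)\ge I+\frac\kappa4\|\phi\|_{\R^n}^2+o(1).
\]
Now $M(\theta)=E_\theta(z+\eta u)\le E_\theta(z+\eta w_i)$, and \eqref{split} yields
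\[
E_{\theta'}(z)+I+\frac\kappa4\|\phi\|_{\R^n}^2+o(1)\ \le\ M(\theta)\ \le\ E_{\theta'}(z)+I+o(1).
\]
The left inequality proves \eqref{lower}, because $E_{\theta'}(z)\ge M(\theta')$. The two together give $\|\phi\|_{\R^n}=o(1)$, so $\|u-w\|_{L^2(B_r)}=o(1)$. As $|\nabla(u-w)|\le C$ in $B_r$, this implies \eqref{close}.
\end{proof}

It follows that the minimizer never reaches the truncation level.

\begin{corollary}\label{below}
If $\rho$ is large and $\theta$ is admissible, then
\[
0\le u_\theta\le b_\theta-\frac\sigma4\quad\text{in }\Oe,\qquad
u_\theta\ge\frac\sigma4\quad\text{in }K_\theta .
\]
In particular $M(\theta)=J(u_\theta)$.
\end{corollary}

\begin{proof}
Take $\rho$ so large that $\omega(\rho/2)\le\sigma/4$, and write $u=u_\theta$. In $K_\theta$ the claims follow from \eqref{close}, which also gives $u\le3\sigma/4$ on $\partial K_\theta$. Outside $K_\theta$ we already know that $u\ge0$. Let $\psi=(u-3\sigma/4)_+$ outside $K_\theta$ and $\psi=0$ in $K_\theta$. Then $\psi\in H^1(\Oe)$, and testing \eqref{EL} with $\psi$ gives
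\[
0=\int_{\Oe}\Big(|\nabla\psi|^2+(u-f_\theta(x,u))\psi\Big)\ge\frac12\int_{\Oe}\psi^2 .
\]
So $u\le3\sigma/4$ outside $K_\theta$.
\end{proof}

The second estimate bounds $M(\theta)-M(\theta')$ from above. One test function handles a wrong height, a nearby spike and a nearby boundary. From now on $\ve$ is so small that $\Oe$ has an exterior tangent ball of radius $1$ at every boundary point.

\begin{lemma}\label{glue}
If $\rho$ is large, there is $\gamma=\gamma(n,p,\rho)>0$ such that
\begin{equation}\label{upper}
M(\theta)\le M(\theta')+I-\gamma
\qquad\text{whenever }\theta\in\Lambda_k\text{ and }d_i(\theta)=\rho .
\end{equation}
\end{lemma}

\begin{proof}
Let $u=u_{\theta'}$ and $v=w_i$. For large $\rho$ we have $v\le b(\cdot-q_i)$ in $\R^n$, because $|a_i-1|\le1/\rho$. By Corollary \ref{below} and \eqref{exp}, both applied to $\theta'$, we also have
\begin{align*}
v&\le2w(\rho-r)\le\sigma/4\le u&&\text{in }K_{\theta'},\\
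u&\le Ce^{-\mu(\rho-2r)}\le\sigma/4\le v&&\text{in }K_i .
\end{align*}
So $\max\{u,v\}$ equals $u$ in $K_{\theta'}$ and $w_i$ in $K_i$. It therefore belongs to $A_\theta$, and it is at most $b_\theta$. With $h=\min\{u,v\}$, \eqref{same} gives
\begin{align*}
M(\theta)\le J(\max\{u,v\})&=J(u)+J(v)-J(h)\\
&=M(\theta')+J_{\R^n}(a_iw)-J_{\R^n\setminus\Oe}(v)-J(h).
\end{align*}
We have $v\le\sigma$ outside $K_i$ and $u\le\sigma$ in $K_i$, so $0\le h\le\sigma$ in $\Oe$. Also $h=v$ in $K_{\theta'}$. Since $\frac{t^2}2-\frac{t^{p+1}}{p+1}\ge\frac{t^2}4$ for $0\le t\le\sigma$, we conclude that
\[
M(\theta)\le M(\theta')+J_{\R^n}(a_iw)-\frac14\int_Tw_i^2,
\qquad T=K_{\theta'}\cup(\R^n\setminus\Oe).
\]

If $|a_i-1|=1/\rho$, then \eqref{upper} follows from \eqref{height}. Otherwise $q_i$ is at distance exactly $\rho$ from another center or from $\partial\Oe$. In both cases $T\cap B_{\rho+2}(q_i)$ contains a ball of radius $1$, so
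\[
\int_Tw_i^2\ge\frac14|B_1|\,w(\rho+2)^2>0 .
\]
As $J_{\R^n}(a_iw)\le I$, we again obtain \eqref{upper}.
\end{proof}

\section{The Reduced Problem: Maximizing the Energy}

We first check that critical points of $M$ give critical points of $J$.

\begin{proposition}\label{crit}
If $\rho$ is large, then $M$ is differentiable at every admissible $\theta$. If its differential vanishes at $\theta$, then $J'(u_\theta)=0$.
\end{proposition}

\begin{proof}
Fix $\theta$, and let $u=u_\theta$ and $c_{ij}$ be as in \eqref{EL}. Let $\tilde\theta$ be a nearby configuration, whose data we mark with a tilde, and put $t=|\tilde\theta-\theta|$. The constants in $O(t)$ and $O(t^2)$ below may depend on $\theta$, $k$ and $\ve$. The functions
\[
g_{ij}(\tilde\theta)=\la\tilde w_i-u,\tilde Z_{ij}\ra
=\tilde a_i\beta_0\delta_{0j}-\la u,Z_j(\cdot-\tilde q_i)\ra
\]
are smooth and vanish at $\theta$. The function $v=u+\sum g_{ij}(\tilde\theta)\tilde Z_{ij}$ belongs to $A_{\tilde\theta}$, and both $\|v-u\|$ and $\|\tilde Z_{ij}-Z_{ij}\|$ are $O(t)$.

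By Corollary \ref{below}, $u\le b_{\tilde\theta}$ for small $t$. So \eqref{same} gives $E_{\tilde\theta}(u)=M(\theta)$ and $E_{\tilde\theta}'(u)=J'(u)=\sum c_{ij}Z_{ij}$. Since $E_{\tilde\theta}'$ is Lipschitz,
\[
E_{\tilde\theta}(v)=M(\theta)+\sum c_{ij}g_{ij}(\tilde\theta)+O(t^2),\qquad
E_{\tilde\theta}'(v)=\sum c_{ij}\tilde Z_{ij}+O(t).
\]
Apply \eqref{conv} at $v$ with $\phi=u_{\tilde\theta}-v$, which is orthogonal to all $\tilde Z_{ij}$. We get
\[
0\ge M(\tilde\theta)-E_{\tilde\theta}(v)\ge-O(t)\|\phi\|+\frac\kappa2\|\phi\|^2\ge-O(t^2).
\]
Thus $M$ is differentiable at $\theta$, with $dM=\sum c_{ij}\,dg_{ij}$.

The functions $g_{i0},\dots,g_{in}$ depend only on $(\tilde a_i,\tilde q_i)$. At $\theta$ we have $\partial g_{ij}/\partial\tilde a_i=\beta_0\delta_{0j}$ and, by \eqref{beta}, for $1\le l\le n$,
\[
\frac{\partial g_{ij}}{\partial\tilde q_{il}}=\la u,\partial_lZ_{ij}\ra
=-\beta_j\delta_{lj}+\int_{K_i}\big(u-w(\cdot-q_i)\big)(1-\Delta)\partial_lZ_{ij}.
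\]
By \eqref{close}, the last integral is at most $C\omega(\rho/2)$ in modulus. So for large $\rho$ each of these $(n+1)\times(n+1)$ Jacobian matrices is invertible. Then $dM=0$ forces all $c_{ij}$ to vanish, that is, $J'(u)=0$.
\end{proof}

Given $\rho$, and with it $\gamma$, choose $R\ge\rho$ such that $\omega(R)<\gamma$, and put
\[
\delta_0=\frac1{2|B_R|}.
\]
Choose $\ve_0$ so that, for $\ve<\ve_0$, the exterior ball condition of Section 4 holds and
\begin{equation}\label{room}
\big|\{x\in\Oe:\ \dist(x,\partial\Oe)\ge R\}\big|\ge\frac12|\Oe| .
\end{equation}

\begin{proposition}\label{max}
Let $\ve<\ve_0$ and let $k$ satisfy \eqref{k}. Then $M$ attains its maximum over $\Lambda_k$ at an interior point of $\Lambda_k$.
\end{proposition}

\begin{proof}
By \eqref{k}, fewer than $k$ balls of radius $R$ cannot cover the set in \eqref{room}. So, given fewer than $k$ centers, there is a point $q\in\Oe$ at distance at least $R$ from all of them and from $\partial\Oe$. Adding such pairs $(1,q)$ one at a time shows that $\Lambda_k\ne\emptyset$. Since $M$ is continuous and $\Lambda_k$ is compact, there is a maximizer $\theta$.

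Suppose that $d_i(\theta)=\rho$ for some $i$. Choose $q$ as above for the other $k-1$ centers, and let $\theta^*$ be $\theta$ with $(a_i,q_i)$ replaced by $(1,q)$. Then $\theta^*\in\Lambda_k$ and $d_i(\theta^*)\ge R$. Deleting the $i$-th pair from $\theta$ or from $\theta^*$ leaves the same $\theta'$. By \eqref{lower} and \eqref{upper},
\[
M(\theta^*)\ge M(\theta')+I-\omega(R)>M(\theta')+I-\gamma\ge M(\theta),
\]
a contradiction. Hence $d_i(\theta)>\rho$ for all $i$, and $\theta$ is an interior point.
\end{proof}

\section{Proof of Theorem \ref{main}}

Let $\theta$ be the maximizer of Proposition \ref{max} and let $u=u_\theta$. By Proposition \ref{crit}, $J'(u)=0$. By Corollary \ref{below}, $u$ is bounded, nonnegative and not identically zero. Elliptic regularity, the strong maximum principle and Hopf's lemma show that $u\in C^2(\overline{\Oe})$ is positive in $\overline{\Oe}$ and solves \eqref{PP}. It remains to count its local maximum points.

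In $\overline{\Oe}\setminus K_\theta$ we have $0<u<\sigma<1$, so $\Delta u=u-u^p>0$. Thus $u$ has no local maximum in $\Oe\setminus K_\theta$. It has none on $\partial\Oe$ either, since Hopf's lemma would give $\partial u/\partial\nu>0$ at such a point.

Next consider a core $K_i$, and put $U=u(q_i+\cdot)$. Since $0<u\le b(0)$, interior estimates give $\|U\|_{C^{2,1/2}(\overline{B_r})}\le C$. Interpolating with \eqref{close}, we see that
\[
\|U-w\|_{C^2(\overline{B_r})}\to0\quad\text{as }\rho\to\infty,
\]
at a rate depending only on $n$ and $p$. Fix $r_0\in(0,r)$ such that $D^2w$ is negative definite on $\overline{B_{r_0}}$. Recall that $w(0)>w(r_0)$ and that $\nabla w\ne0$ for $r_0\le|x|\le r$. So, for large $\rho$, the function $U$ is strictly concave on $\overline{B_{r_0}}$, is larger at $0$ than anywhere on $\partial B_{r_0}$, and has no critical point with $r_0\le|x|\le r$. Therefore $u$ has exactly one local maximum point in each core.

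This was the last condition on $\rho$. Like the earlier ones it involves only $n$ and $p$, so $\rho$, and after it $\gamma$, $R$ and $\delta_0$, can be fixed in terms of $n$ and $p$ alone. The function $u_\ve(x)=u(x/\ve)$ solves \eqref{P} and has exactly $k$ local maximum points, all in $\Omega$. \qed

\end{document}
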